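\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\Rightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\op}{\operatorname}
\newcommand{\smax}{\star\op{-Max}}
\newcommand{\tmax}{t\op{-Max}}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A local-global principle for star stable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every star operation $\star$ of finite type, we prove that a domain is $\star$-stable if and only if it has $\star$-finite character and its localizations at the $\star$-maximal ideals are stable for the induced operation. This was known for spectral operations. We deduce that a domain is $t$-stable if and only if it has $t$-finite character and is $t$-locally $t$-stable, and we characterize $t$-stability by the prime ideals of the fractional overrings.
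\end{abstract}

\maketitle

\section*{Introduction}

A domain is \emph{stable} if every nonzero ideal is invertible over its ring of endomorphisms. This notion grew out of the work of H. Bass \cite{B}, J. Lipman \cite{L}, and J. Sally and W. Vasconcelos \cite{SV} on Noetherian rings. A theorem of B. Olberding reduces the general theory to the local case: a domain is stable exactly when it is locally stable and has finite character \cite[Theorem 3.3]{O2}.

S. Gabelli and G. Picozza defined $\star$-stability for a semistar operation $\star$, and extended Olberding's theorem to the (semi)star operations that are spectral and of finite type \cite[Theorem 1.9]{GP}; see also \cite{EG}. They also showed that such an operation must be the $w$-operation if the domain is $\star$-stable. Thus their theorem does not cover the $t$-operation, for which there are more stable domains \cite[Section 2]{GPM}.

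The results that we know of for $\star=t$ require further hypotheses. Pr\"ufer $v$-multiplication domains, where $t=w$, are treated in \cite{HK, KM}. For Mori domains, where $t$-finite character is automatic, $t$-stability is a $t$-local property \cite[Proposition 2.5]{GPM}. In \cite[Section 2]{GPC} there is a local criterion which assumes $t$-finite character and involves a compatibility condition on each ideal. In \cite[Section 5]{GPC}, finite character is proved for Clifford $w$-regular domains, and a local-global theorem for Clifford $t$-regularity is obtained in a class containing the domains of $t$-dimension one.

In Section 1 we remove the spectral hypothesis from \cite[Theorem 1.9]{GP}. For any (semi)star operation $\star$ of finite type, a domain $R$ is $\star$-stable if and only if it has $\star$-finite character and $R_M$ is stable for the operation induced by $\star$, for each $\star$-maximal ideal $M$ (Theorem \ref{main}). In fact, every family of pairwise incomparable $\star$-primes of such a domain has finite character. The structure theory of local stable domains is not available in this generality, and the proof does not use it.

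The operation induced by $t$ on $R_M$ need not be the $t$-operation of $R_M$. In Section 2 we overcome this by showing that every $t$-stable domain is $v$-coherent. It follows that an arbitrary domain is $t$-stable if and only if it has $t$-finite character and each $R_M$ is stable for its own $t$-operation (Theorem \ref{tmain}).

In Section 3 we replace the local condition by a condition on prime ideals. We prove that $R$ is $t$-stable if and only if every overring that is a fractional $t$-ideal has finite character and $t$-stable primes, both with respect to the operation induced by $t$ (Theorem \ref{primes}).

Finally, Section 4 shows that Theorem \ref{main} fails if $\star$ is not of finite type, and also if $R^\star\neq R$. It also tests the hypotheses of Theorem \ref{primes} and gives a $t$-stable Mori domain of $t$-dimension greater than one.

\medskip
In what follows, $R$ is a domain with quotient field $K\neq R$. All ideals and all submodules of $K$ are understood to be nonzero. We write $(A:B):=\{x\in K \mid xB\sub A\}$ and $E(A):=(A:A)$.

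A \emph{semistar operation} on $R$ is a closure operation $A\mapsto A^\star$ on the $R$-submodules of $K$ that commutes with multiplication by nonzero elements of $K$. It satisfies
$$(AB)^\star=(A^\star B)^\star,\qquad (A^\star:B)=(A^\star:B^\star)=(A^\star:B)^\star .$$
It is a \emph{(semi)star operation} if $R^\star=R$. It is \emph{of finite type} if $A^\star$ is always the union of the $F^\star$, where $F\sub A$ is finitely generated. As usual, $d$ is the identity, $A^v:=(R:(R:A))$, and $A^t$ is the union of the $F^v$ with $F\sub A$ finitely generated.

We say that $A$ is \emph{closed} if $A=A^\star$. A closed (fractional) ideal is a \emph{(fractional) $\star$-ideal}, and a closed prime ideal is a \emph{$\star$-prime}. The restriction of $\star$ to the modules over an overring $T$ is denoted by $\dot\star$. If $T$ is closed, $\dot\star$ is a (semi)star operation on $T$, and it is of finite type when $\star$ is.

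Let $\star$ be a (semi)star operation of finite type. We use the following standard facts, for which we refer to \cite{FH}.
\begin{enumerate}
\item[(a)] A directed union of closed modules is closed. Consequently $(AR_P)^\star=A^\star R_P$ for each prime $P$. In particular $R_P$ is closed.
\item[(b)] Each proper $\star$-ideal lies in a maximal one, which is prime, and its minimal primes are $\star$-primes. Denoting by $\smax(R)$ the set of $\star$-maximal ideals, we have $A=\bigcap_{M\in\smax(R)}AR_M$ for each closed $A$.
\item[(c)] $\star\le t$, that is, $A^\star\sub A^t$ for each $A$.
\end{enumerate}
Also, $(A:F)R_P=(AR_P:F)$ when $F$ is finitely generated. A family of primes has \emph{finite character} if each nonzero element belongs to only finitely many of its members. The domain $R$ has \emph{$\star$-finite character} if $\smax(R)$ has finite character.

\section{$\star$-stability for operations of finite type}

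Let $\star$ be a semistar operation on $R$. Following \cite{GP}, a fractional ideal $J$ is \emph{$\star$-stable} if $I:=J^\star$ is $\dot\star$-invertible in $E(I)$, that is, $(I(E(I):I))^\star=E(I)$. The domain $R$ is \emph{$\star$-stable} if all its ideals are. Since $(E(I):I)=(I:I^2)$, the condition can be written as
\begin{equation}\label{crit}
1\in (I(I:I^2))^\star .
\end{equation}
In particular, for (semi)star operations $\star_1\le\star_2$, a $\star_1$-stable domain is $\star_2$-stable.

We say that $I$ is \emph{$\dot\star$-finite in $E(I)$} if $I=(FE(I))^\star$ for some finitely generated $R$-module $F\sub I$. The first two lemmas are standard; compare \cite[Proposition 1.2 and Lemma 1.8]{GP}.

\begin{lemma}\label{inv}
Let $\star$ be a (semi)star operation on $R$, let $I$ be a $\star$-stable fractional $\star$-ideal and set $E:=E(I)$. Then:
\begin{enumerate}
\item[(1)] $I=(E:(E:I))$.
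\item[(2)] $(I:B)=(I(E:B))^\star$ for each fractional ideal $B$ of $E$.
\item[(3)] If $\star$ is of finite type, $I$ is $\dot\star$-finite in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $I':=(E:I)$, so that $1\in(II')^\star$.

(1) We have $I\sub (E:I')\sub((E:I')I'I)^\star\sub I$.

(2) Since $(I:B)I'\sub(E:B)$, we have
$$(I:B)\sub((I:B)I'I)^\star\sub(I(E:B))^\star\sub(I:B).$$

(3) Choose a finitely generated $F\sub I$ with $1\in(FI')^\star$. Then $I\sub(FI'I)^\star\sub(FE)^\star\sub I$.
\end{proof}

\begin{lemma}\label{loc}
Let $\star$ be a (semi)star operation on $R$ and let $I$ be a fractional $\star$-ideal that is $\dot\star$-finite in $E(I)$. Then $(I:I^2)R_P=(IR_P:I^2R_P)$ for each prime $P$.
\end{lemma}

\begin{proof}
Write $I=(FE(I))^\star$ with $F$ finitely generated. Then $(I^2)^\star=(F^2E(I))^\star$, so $(I:I^2)=(I:F^2)$. Hence
$$(IR_P:I^2R_P)\sub(IR_P:F^2)=(I:F^2)R_P=(I:I^2)R_P.$$
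The other inclusion is clear.
\end{proof}

The next result is the source of finite character. The idea of summing one fractional ideal for each prime is taken from the proof of \cite[Theorem 1.9]{GP}, which follows \cite{O2}. There the summands are inverses of $\star$-invertible ideals, produced by the structure of local stable domains. Here we use the ideals $(P:P^2)$ instead.

\begin{prop}\label{fc}
Let $\star$ be a (semi)star operation of finite type on $R$ such that each fractional $\star$-ideal is $\dot\star$-finite in its endomorphism ring. Let $\La$ be a family of pairwise incomparable $\star$-primes. Assume that, for each $P\in\La$, there is a (semi)star operation on $R_P$ for which $PR_P$ is closed and stable. Then $\La$ has finite character.
\end{prop}

\begin{proof}
First we note that, for $P\in\La$, the module $B:=(PR_P:P^2R_P)$ is not a ring. Indeed, let $\ast$ be the operation on $R_P$ given by the hypothesis. By \eqref{crit}, $1\in(PB)^\ast$, and so $1\in(P^2B^2)^\ast$. If $B$ were a ring, we would get $1\in(P^2B)^\ast\sub PR_P$.

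We may assume that $\La$ is nonempty and that all its members contain an element $x\neq0$. We have to show that $\La$ is finite. Set
$$J_P:=(P:P^2),\qquad J:=\Big(\sum_{P\in\La}J_P\Big)^\star .$$
Each $J_P$ is closed and $R\sub J_P\sub x^{-2}R$. Hence $J$ is a fractional $\star$-ideal. If $P\neq Q$ are in $\La$, choose $s\in P\sm Q$; then $J_P\sub s^{-2}R\sub R_Q$. Therefore, by (a) and Lemma \ref{loc},
\begin{equation}\label{JQ}
JR_Q=J_QR_Q=(QR_Q:Q^2R_Q)\quad\text{for each } Q\in\La .
\end{equation}

Write $J=(FE(J))^\star$ with $F$ finitely generated. Since $\star$ is of finite type, $F\sub(J_{P_1}+\dots+J_{P_n})^\star$ for some $P_1,\dots,P_n\in\La$. Suppose that $Q\in\La$ is different from all the $P_i$. Then $F\sub R_Q$, and so
$$J^2\sub(FE(J)J)^\star=(FJ)^\star\sub JR_Q .$$
As $1\in J$, this makes $JR_Q$ a ring, contradicting \eqref{JQ} and the first paragraph. Thus $\La=\{P_1,\dots,P_n\}$.
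\end{proof}

\begin{thm}\label{main}
Let $\star$ be a (semi)star operation of finite type on a domain $R$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is $\star$-stable.
\item[(ii)] $R$ has $\star$-finite character and $R_M$ is $\dot\star$-stable for each $M\in\smax(R)$.
\item[(iii)] Each $\star$-ideal $I$ is $\dot\star$-finite in $E(I)$ and $R_M$ is $\dot\star$-stable for each $M\in\smax(R)$.
\end{enumerate}
When these conditions hold, every family of pairwise incomparable $\star$-primes of $R$ has finite character.
\end{thm}

\begin{proof}
(i)$\ra$(ii) Let $P$ be a $\star$-prime and $J$ a $\dot\star$-ideal of $R_P$. Then $I:=J\cap R$ is a $\star$-ideal, $J=IR_P$ and $(I:I^2)\sub(J:J^2)$. By \eqref{crit}, $J$ is $\dot\star$-stable. Hence $R_P$ is $\dot\star$-stable, and $PR_P$ is closed by (a). By Lemma \ref{inv}(3), Proposition \ref{fc} applies to every family of pairwise incomparable $\star$-primes. This proves (ii) and the last statement.

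(ii)$\ra$(iii) Let $I$ be a $\star$-ideal, $E:=E(I)$ and $0\neq a\in I$. Let $M_1,\dots,M_n$ be the $\star$-maximal ideals containing $a$. By Lemma \ref{inv}(3), for each $i$ there is a finitely generated $F_i$ with $IR_{M_i}=(F_iE(IR_{M_i}))^\star$. Clearing denominators, we may take $F_i\sub I$. Set $F:=aR+F_1+\dots+F_n$. If $a\notin M$, then $IR_M=FR_M=R_M$. Hence
\begin{equation}\label{gen}
IR_M=(FE(IR_M))^\star\quad\text{for every } M\in\smax(R).
\end{equation}
It follows that $(IR_M:F)=E(IR_M)=(IR_M:I)$. Intersecting over $M$ and using (b), we get $(I:F)=E$. Since $F$ is finitely generated,
$$ER_M=(I:F)R_M=(IR_M:F)=E(IR_M).$$
Now \eqref{gen} and (a) give $IR_M=(FE)^\star R_M$ for every $M$. Thus $I=(FE)^\star$ by (b).

(iii)$\ra$(i) Let $I$ be a $\star$-ideal. For each $M\in\smax(R)$, by (a) and Lemma \ref{loc},
$$(I(I:I^2))^\star R_M=(IR_M(IR_M:I^2R_M))^\star ,$$
and the right-hand side contains $1$. By (b), $I$ satisfies \eqref{crit}.
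\end{proof}

\begin{rem}
If $\star$ is also spectral, then $A^\star=\bigcap_{M\in\smax(R)}AR_M$ for each $A$, so $\dot\star$ is the identity on each $R_M$. In this case the equivalences above are those of \cite[Theorem 1.9]{GP}. For $\star=d$ we obtain a new proof of \cite[Theorem 3.3]{O2}.
\end{rem}

\section{$v$-Coherence and $t$-stable domains}

For a prime $P$, we denote by $v_P$ and $t_P$ the $v$-operation and the $t$-operation of the domain $R_P$. By (c), $\dot t\le t_P$. To obtain a version of Theorem \ref{main} whose local condition depends on the rings $R_M$ alone, we need equality.

A domain $R$ is \emph{$v$-coherent} if for each finitely generated ideal $F$ there is a finitely generated fractional ideal $G$ with $(R:F)=G^v$. By \cite[Theorem 4.2]{GP}, a $w$-stable domain in which $w=v$ is $v$-coherent. The second hypothesis is unnecessary, and the first can be weakened.

\begin{thm}\label{coh}
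If $R$ is $\star$-stable for some (semi)star operation $\star$ of finite type, then $R$ is $v$-coherent.
\end{thm}

\begin{proof}
Since $\star\le t$, $R$ is $t$-stable. Let $F$ be a finitely generated ideal and set $I:=F^v=F^t$, $E:=E(I)$ and $A:=(R:F)$. Since $A=(R:I)$ and $I=(R:A)$, we have $E(A)=(R:IA)=E$.

Choose a finitely generated $G\sub(E:I)$ with $1\in(IG)^t$. As $(IG)^t$ is an ideal of $E$, we get $E=(IG)^t=(FG)^t$. By Lemma \ref{inv}(3), $A=(HE)^t$ for some finitely generated $H$. Hence $A=(HFG)^t=(HFG)^v$.
\end{proof}

The next lemma is known; for (2) see \cite[Lemma 4.1]{GP}. We include the short proofs.

\begin{lemma}\label{cohloc}
Let $R$ be a domain.
\begin{enumerate}
\item[(1)] If $R$ is $v$-coherent, then $\dot t=t_P$ on $R_P$ for each nonzero prime $P$.
\item[(2)] If $R$ has $t$-finite character and $R_M$ is $v$-coherent for each $M\in\tmax(R)$, then $R$ is $v$-coherent.
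\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a finitely generated ideal of $R$ and $A:=(R:F)$.

(1) Write $A=G^v$ with $G$ finitely generated. Then
$$(FR_P)^{v_P}=(R_P:AR_P)\sub(R_P:G)=(R:G)R_P=F^vR_P=(FR_P)^{t}.$$
Since both operations are of finite type, $t_P\le\dot t$.

(2) Let $M_1,\dots,M_n$ be the $t$-maximal ideals containing $F$. Choose finitely generated $G_i\sub A$ with $AR_{M_i}=(R_{M_i}:F)=(G_iR_{M_i})^{v_{M_i}}$, and set $G:=R+G_1+\dots+G_n\sub A$. For every other $t$-maximal ideal $M$ we have $GR_M=AR_M=R_M$. Thus $(R_M:G)=(R_M:A)$ for all $M\in\tmax(R)$. Intersecting, we get $(R:G)=(R:A)$, that is, $A=G^v$.
\end{proof}

\begin{thm}\label{tmain}
The following conditions are equivalent for a domain $R$:
\begin{enumerate}
\item[(i)] $R$ is $t$-stable.
\item[(ii)] $R$ has $t$-finite character and $R_M$ is $t_M$-stable for each $M\in\tmax(R)$.
\item[(iii)] Each $t$-ideal $I$ is $\dot t$-finite in $E(I)$ and $R_M$ is $t_M$-stable for each $M\in\tmax(R)$.
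\end{enumerate}
When these conditions hold, $I^tR_P=(IR_P)^{t_P}$ for each ideal $I$ and each nonzero prime $P$.
\end{thm}

\begin{proof}
(i)$\ra$(iii) This follows from Theorem \ref{main}, because $\dot t\le t_M$.

(iii)$\ra$(ii) Let $M\in\tmax(R)$. If $(R:M)=R$, then $E(M)=R$, so $M=F^v$ for some finitely generated $F$. This gives $M=M^v=R$, which is absurd. Hence there is $u\in(R:M)\sm R$. The proper $t$-ideal $R\cap u^{-1}R$ contains $M$ and so equals $M$. It follows that $MR_M=R_M\cap u^{-1}R_M$ is a $t_M$-ideal, which is $t_M$-stable by hypothesis. We conclude by Proposition \ref{fc}, with $\La=\tmax(R)$.

(ii)$\ra$(i) Each $R_M$ is $v$-coherent by Theorem \ref{coh}. By Lemma \ref{cohloc}, $R$ is $v$-coherent and $\dot t=t_M$ on each $R_M$. Thus condition (ii) of Theorem \ref{main} holds.

The last statement follows from Theorem \ref{coh}, Lemma \ref{cohloc}(1) and (a).
\end{proof}

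\section{Prime ideals of fractional overrings}

Olberding characterized stable domains by finite character, stability of the finitely generated ideals, and conditions on the primes \cite{O1}. In dimension one, Lipman characterized Arf rings by the stability of the maximal ideals of the infinitely near rings \cite[Theorem 2.2]{L}. R. Isobe and S. Kumashiro \cite{IK} and H. Dao \cite{D} showed that reflexive ideals of Arf rings are stable. In this section we prove a result of this kind for all domains.

Let $\cO_\star$ be the set of overrings of $R$ that are fractional $\star$-ideals. It contains $E(I)$ for each fractional $\star$-ideal $I$. For $T\in\cO_\star$, the fractional $\dot\star$-ideals of $T$ are the fractional $\star$-ideals of $R$ that are $T$-modules. Condition \eqref{crit} for such an ideal is the same over $R$ and over $T$. Hence $T$ is $\dot\star$-stable if $R$ is $\star$-stable.

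The second half of the next proof is the usual argument for Noetherian spectra \cite{OP}.

\begin{lemma}\label{acc}
Let $\star$ be a (semi)star operation of finite type on $R$. If each $\star$-prime is $\star$-stable, then $R$ satisfies the ascending chain condition on radical $\star$-ideals.
\end{lemma}

\begin{proof}
Call a $\star$-ideal $A$ \emph{good} if there is a finitely generated $F\sub A$ such that every $\star$-prime containing $F$ contains $A$. By (b), a radical $\star$-ideal is the intersection of the $\star$-primes containing it. So, applying the definition to the union of a chain, it suffices to show that all $\star$-ideals are good.

Let $P$ be a $\star$-prime, and write $P=(FE(P))^\star$ by Lemma \ref{inv}(3). Suppose that a $\star$-prime $Q$ contains $F$ but not $P$. Then $E(P)\sub(R:P)\sub R_Q$, so $P\sub(QR_Q)^\star\cap R=Q$, a contradiction. Thus $P$ is good.

If some $\star$-ideal is not good, by (a) and Zorn's lemma there is a maximal such ideal $A$. It is proper and not prime, so there are $a,b\in R\sm A$ with $ab\in A$. Both $(A+aR)^\star$ and $(A+bR)^\star$ are good. Since $\star$ is of finite type, there is a finitely generated $F\sub A$ such that every $\star$-prime containing $F+aR$ or $F+bR$ contains $A$. Then $F+abR$ shows that $A$ is good, a contradiction.
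\end{proof}

The passage to endomorphism rings of ideals containing the trace, used below, goes back to Bass \cite{B}; see also \cite{IK}. The main point is to make the process terminate without a chain condition on ideals.

\begin{prop}\label{div}
Let $\star$ be a (semi)star operation of finite type on $R$. Assume that each $\dot\star$-prime of each $T\in\cO_\star$ is $\star$-stable. Then each divisorial ideal of $R$ is $\star$-stable.
\end{prop}

\begin{proof}
Let $I$ be a divisorial ideal and $E:=E(I)$. Let $\mathcal S$ be the set of rings $T\in\cO_\star$ such that $T\sub E$ and $I=(T:(T:I))$. Note that $R\in\mathcal S$. For $T\in\mathcal S$, set
$$\tau(T):=(I(T:I))^\star .$$
This is a closed ideal of both $T$ and $E$.

Let $T\in\mathcal S$, let $P$ be a $\dot\star$-prime of $T$ containing $\tau(T)$, and set $T':=E(P)$. We claim that
\begin{equation}\label{blow}
T'\in\mathcal S\quad\text{and}\quad \tau(T)=(P\tau(T'))^\star\sub\tau(T').
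\end{equation}
From $I\sub(P:(T:I))\sub(T:(T:I))=I$ we get $I=(P:(T:I))$. Hence $I$ is a $T'$-module, that is, $T'\sub E$. By Lemma \ref{inv}(1),
$$I=(T':(T':P)(T:I)),$$
so $I$ is divisorial over $T'$ and $T'\in\mathcal S$. By Lemma \ref{inv}(2), $(T:I)=(P:I)=(P(T':I))^\star$. Multiplying by $I$ and taking closures gives \eqref{blow}.

By Lemma \ref{acc} applied to $E$, we can choose $T_0\in\mathcal S$ such that the radical of $\tau(T_0)$ in $E$ is maximal among the radicals of the $\tau(T)$. If $1\in\tau(T_0)$, then $1\in(I(E:I))^\star$ and we are done.

Otherwise, let $Q$ be a minimal prime of $\tau(T_0)$ in $E$; it is a $\dot\star$-prime. Define
$$P_n:=Q\cap T_n,\qquad T_{n+1}:=E(P_n)\qquad(n\geq0).$$
Suppose that $T_n\in\mathcal S$ and $\tau(T_0)\sub\tau(T_n)$. By the choice of $T_0$, these two ideals have the same radical in $E$. So $\tau(T_n)\sub P_n$, and \eqref{blow} applies to $T_n$ and $P_n$. By induction, for every $n$,
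$$\tau(T_0)=(P_0\cdots P_{n-1}\tau(T_n))^\star\sub(Q^{n+1})^\star .$$

Now $Q$ is $\star$-stable, so $Q=(FE(Q))^\star$ with $F$ finitely generated. Since $Q$ is minimal over $\tau(T_0)$, there are $s\in E\sm Q$ and $n\geq1$ with $sF^n\sub\tau(T_0)$. Hence
$$s(Q^n)^\star=(sF^nE(Q))^\star\sub(Q^{n+1})^\star .$$
Multiplying by $(E(Q):Q)^n$ and taking closures, we obtain $s\in Q$, a contradiction.
\end{proof}

\begin{thm}\label{primes}
The following conditions are equivalent for a domain $R$:
\begin{enumerate}
\item[(i)] $R$ is $t$-stable.
\item[(ii)] Each $T\in\cO_t$ has $\dot t$-finite character, and each $\dot t$-prime of $T$ is $t$-stable.
\item[(iii)] $R$ is $v$-stable, each $T\in\cO_t$ has $\dot t$-finite character, and $(T:N)\neq T$ for each $\dot t$-maximal ideal $N$ of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\ra$(ii) Each $T\in\cO_t$ is $\dot t$-stable, so Theorem \ref{main} applies to $T$ and $\dot t$.

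(ii)$\ra$(iii) By Proposition \ref{div}, each divisorial ideal is $t$-stable, hence $v$-stable. If $(T:N)=T$, then $E(N)=T$ and $(N(E(N):N))^t=N$, contrary to the $t$-stability of $N$.

(iii)$\ra$(i) We begin with an observation.

\smallskip
$(\dagger)$ \emph{Let $T$ be an overring and $A$ a $T$-module, both divisorial fractional ideals of $R$. Then $A$ is divisorial over $T$.}
\smallskip

Indeed, the conductor $C:=(R:T)$ is divisorial and $E(C)=(R:TC)=(R:C)=T$. By Lemma \ref{inv}(1) for $\star=v$, $C$ is divisorial over $T$. Since $(R:A)$ is a $T$-module, $A=(R:T(R:A))=(C:(R:A))$ is also divisorial over $T$.

Now let $I$ be a $t$-ideal of $R$, let $E:=E(I)$, and let $N$ be a $\dot t$-maximal ideal of $E$.

\smallskip
\emph{Step 1. For each finitely generated $F_0\sub I$, there is $z\in I$ with $F_0\sub zE_N$.}

Suppose that this fails for $F_0$. Let $F$ range over the finitely generated ideals with $F_0\sub F\sub I$, and set
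$$T:=\bigcap_F E(F^v).$$
Each $E(F^v)=(F^v:F)$ is a divisorial fractional ideal of $R$, hence so is $T$. In particular $T\in\cO_t$. Since $I=\bigcup_FF^v$, we have $T\sub E$. Let $M$ be a $\dot t$-maximal ideal of $T$ containing $N\cap T$.

Let $z\in F^v$ and $b\in(T:F^v)$. If $zb\notin N$, then $F_0\sub b^{-1}T\sub zE_N$, against our assumption. Thus $F^v(T:F^v)\sub N\cap T\sub M$. By $(\dagger)$,
$$(T:M)F^v\sub(T:(T:F^v))=F^v .$$
This holds for every $F$, so $(T:M)\sub T$, contradicting (iii).

\smallskip
\emph{Step 2. The ideal $IE_N$ is principal.}

Suppose not, and choose $u\in(E:N)\sm E$. Let $0\neq y\in I$ and take $y'\in I\sm yE_N$. By Step 1, there is $z\in I$ with $y,y'\in zE_N$. Then $y/z$ is not a unit of $E_N$, so $sy\in zN$ for some $s\in E\sm N$. We have
$$suy\in zE\sub I\quad\text{and}\quad Nuy\sub Ey\sub I .$$
Hence the $\dot t$-ideal $E\cap(uy)^{-1}I$ of $E$ properly contains $N$, and so $uy\in I$. As $y$ is arbitrary, $u\in E$, a contradiction.

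\smallskip
\emph{Step 3. The ideal $I$ is $t$-stable.}

Fix $0\neq a\in I$. Only finitely many $\dot t$-maximal ideals $N$ of $E$ contain $a$. For each of them, choose an element of $I$ generating $IE_N$. Let $F$ be the ideal of $R$ generated by these elements and $a$. Then $FE_N=IE_N$ for every $N$, so $I=(FE)^t$ by (b). It follows that
$$(E:I)E_N=(E:F)E_N=(E_N:IE_N).$$
Since $IE_N$ is principal, $I(E:I)\not\sub N$. This holds for every $N$, and so $(I(E:I))^t=E$.
\end{proof}

\section{Examples}

We first show that neither of the two hypotheses on $\star$ in Theorem \ref{main} can be dropped.

\begin{ex}
\emph{The operation must be of finite type.} Let $W:=\mathbb Q[[X]]$ and $R:=\mathbb Z+XW$. Each fractional ideal of $R$ has the form $I=X^n(A+XW)$, with $A$ a nonzero subgroup of $\mathbb Q$. If $A$ is cyclic, $I$ is principal. Otherwise $(R:I)=X^{1-n}W$ and $I^v=X^nW$. Thus each divisorial ideal is principal over its endomorphism ring, and $R$ is $v$-stable. However, $X$ belongs to the divisorial maximal ideal $pR$ for every prime number $p$.
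\end{ex}

\begin{ex}
\emph{The operation must satisfy $R^\star=R$.} We use the sums of squares argument familiar from real holomorphy rings. Let $R:=\mathbb R[X,Y]$. For $n\in\mathbb N$, let $\nu_n$ be the order valuation at $M_n:=(X,Y-n)$. Let $T$ be the intersection of the valuation rings of the $\nu_n$, and consider the semistar operation of finite type $A^\star:=AT$.

Given an ideal $I=(f_1,\dots,f_r)$ of $R$, set $g:=f_1^2+\dots+f_r^2$. A sum of squares of nonzero real forms is nonzero, so $\nu_n(g)=2\min_i\nu_n(f_i)$. Hence $(IT)^2=gT$, so $IT$ is invertible in $T$. Thus $R$ is $\star$-stable. On the other hand, the infinitely many maximal ideals $M_n$ satisfy $M_n^\star\cap R=M_n$, and they all contain $X$.
\end{ex}

The $t$-spectrum of a $w$-stable domain is treed \cite[Corollary 1.12]{GP}, and a $t$-stable strong Mori domain has $t$-dimension one \cite[Corollary 3.3]{GPM}. Both conclusions fail for $t$-stable Mori domains.

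\begin{ex}
Let $k$ be a field and $T:=k[Y][[X]]$, a factorial domain. The domain $R:=k+XT$ is local, with divisorial maximal ideal $M:=XT$. If $I$ is a nonprincipal divisorial ideal of $R$, then $I(R:I)\sub M$. So $I=(M:(R:I))=X(T:(R:I))$ is divisorial over $T$, hence principal over $T$. Thus each divisorial ideal of $R$ has the form $aR$ or $aT$.

The ring $T$ has the ascending chain condition on principal ideals, and an element of $R$ that is a unit in $T$ is a unit in $R$. It follows that $R$ is Mori. So its $t$-ideals are divisorial, and $R$ is $t$-stable. For each monic irreducible $p\in k[Y]$, the ideal $pT\cap R=pM$ is a divisorial prime properly contained in $M$. These primes are pairwise incomparable.
\end{ex}

We end with three examples on condition (ii) of Theorem \ref{primes}.

\begin{ex}
\emph{Finite character must be required for the overrings.} Let $W:=k(Y)[[X]]$, $T:=k[Y]+XW$ and $R:=k+XT$. The only nonzero prime of $R$ is $M:=XT$, which is divisorial and principal over $E(M)=T$.

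If $u\in K\sm R$, then $(R:R+Ru)\sub M$, so $T\sub(R+Ru)^v$. Hence every $S\in\cO_t$ other than $R$ contains $T$, and so $S=B+XW$ for a ring of fractions $B$ of $k[Y]$. The nonzero primes of $S$ are principal or equal to $XW$. Thus $R$ has $t$-finite character and all the primes in (ii) are $t$-stable.

However, $T\in\cO_t$ has infinitely many principal maximal ideals containing $X$. So $R$ is not $t$-stable.
\end{ex}

\begin{ex}
\emph{It is not enough to test the $\dot t$-maximal ideals.} Let $p$ be a prime number, and set $V:=\mathbb Z_{(p)}$, $L:=\mathbb Q(i)$, $H:=V+\mathbb Qi$ and $W:=L[[X]]$. Define
$$T_n:=V+p^{-n}HX+X^2W\quad(n\geq0),\qquad R:=T_0 .$$
An overring $T\neq K$ of $R$ is contained in $W$. Let $A$ be its ring of constant terms. The set $\{b\in L\mid bX\in T\}$ is an $A$-module containing $H$, and $AH=L$ if $A\neq V$. Hence either $T=T_n$ for some $n$, or $T=A+XW$.

The ring $T_n$ is local with maximal ideal $pT_{n+1}$. A ring between $V$ and $L$ is $V$, $\mathbb Q$, or an overring of an order $V[p^mi]$. These orders are semilocal, one-dimensional and have 2-generated ideals, so they are stable \cite{B, SV}. Their overrings are semilocal by the Krull--Akizuki theorem and stable by \cite[Theorem 5.1]{O2}. It follows that $T$ is always semilocal, and that each maximal ideal $N$ of $T$ is principal over $E(N)$. In particular $(T:N)\neq T$, so $N$ is divisorial over $T$. Thus each $T\in\cO_t$ has finitely many $\dot t$-maximal ideals, all of them $t$-stable.

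Now set $S:=V+XW$. The prime $P:=HX+X^2W=(R:S)$ is divisorial. Since $\mathbb Qi$ is the largest divisible subgroup of $H$, we have $\{c\in L\mid cH\sub H\}=V$, and so $E(P)=S$. The ring $S$ is local with maximal ideal $pS$, which is a fractional $t$-ideal of $R$. If $P$ were $t$-stable, it would therefore be principal over $S$, and $H$ would be a cyclic $V$-module. Hence $R$ is not $t$-stable.
\end{ex}

\begin{ex}
\emph{The $t$-operation cannot be replaced by $d$.} Let $R:=k[[X^3,X^4,X^5]]$. Its overrings other than $K$ are $R$, $k[[X^2,X^3]]$ and $k[[X]]$. They are local and one-dimensional, and their maximal ideals are principal over $k[[X]]$. So condition (ii) holds for $t$, and its analogue holds for $d$. By Theorem \ref{primes}, $R$ is $t$-stable. But $R$ is not stable, because $R+RX$ is not principal and has endomorphism ring $R$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{B} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

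\bibitem{D} H. Dao, \emph{Reflexive modules, self-dual modules and Arf rings}, arXiv:2105.12240.

\bibitem{EG} S. El Baghdadi and S. Gabelli, \emph{Ring-theoretic properties of P$v$MDs}, Comm. Algebra \textbf{35} (2007), 1607--1625.

\bibitem{FH} M. Fontana and J. Huckaba, \emph{Localizing systems and semistar operations}, Non-Noetherian Commutative Ring Theory, Kluwer, 2000, pp.~169--198.

\bibitem{GP} S. Gabelli and G. Picozza, \emph{Star stable domains}, J. Pure Appl. Algebra \textbf{208} (2007), 853--866; arXiv:math/0603147.

\bibitem{GPM} S. Gabelli and G. Picozza, \emph{Star stability and star regularity for Mori domains}, Rend. Semin. Mat. Univ. Padova \textbf{126} (2011), 107--125; arXiv:1009.4993.

\bibitem{GPC} S. Gabelli and G. Picozza, \emph{Stability and Clifford regularity with respect to star operations}, Comm. Algebra \textbf{40} (2012), 3558--3582; arXiv:1007.5265.

\bibitem{HK} F. Halter-Koch, \emph{Clifford semigroups of ideals in monoids and domains}, Forum Math. \textbf{21} (2009), 1001--1020.

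\bibitem{IK} R. Isobe and S. Kumashiro, \emph{Reflexive modules over Arf local rings}, arXiv:2105.07184.

\bibitem{KM} S. Kabbaj and A. Mimouni, \emph{$t$-Class semigroups of integral domains}, J. Reine Angew. Math. \textbf{612} (2007), 213--229.

\bibitem{L} J. Lipman, \emph{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

\bibitem{OP} J. Ohm and R. L. Pendleton, \emph{Rings with Noetherian spectrum}, Duke Math. J. \textbf{35} (1968), 631--639.

\bibitem{O1} B. Olberding, \emph{On the classification of stable domains}, J. Algebra \textbf{243} (2001), 177--197.

\bibitem{O2} B. Olberding, \emph{On the structure of stable domains}, Comm. Algebra \textbf{30} (2002), 877--895.

\bibitem{SV} J. D. Sally and W. V. Vasconcelos, \emph{Stable rings}, J. Pure Appl. Algebra \textbf{4} (1974), 319--336.

\end{thebibliography}
\end{document}
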